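\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tk}{\mathcal{T}^{(k)}}
\newcommand{\dn}{d^2_{ij,\mathrm{noisy}}}
\newcommand{\dc}{d^2_{ij,\mathrm{clean}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tG}{\widetilde{G}}

\title{Connection graph Laplacian methods can be proved robust to noise\\ one pair at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Karoui and Wu proved that the connection graph Laplacian (CGL) of a set of noisy images, computed without its diagonal weights, is close in operator norm to the CGL of the clean images, even when the signal-to-noise ratio tends to zero.
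We give a short proof of this result. It uses one Gaussian integral and elementary convexity inequalities, and it needs the distribution of only one pair of images at a time.
The argument also gives convergence in mean square and removes the condition linking the noise level to the number of images.
\end{abstract}

\section{Introduction}
Spectral methods based on the connection graph Laplacian (CGL), such as vector diffusion maps \cite{SW}, are designed for objects that have to be aligned before they can be compared. They attach two quantities to each pair of objects:
\begin{enumerate}
\item an \emph{affinity} $w_{i,j}>0$, which is large when the aligned objects look alike;
\item a \emph{connection} $G_{i,j}\in O(k)$, which records the alignment.
\end{enumerate}

\noindent\textbf{Cryo-EM problem} A standard example is class averaging in cryo-electron microscopy \cite{SZSH}. The objects are $n$ projection images of a molecule, with $p$ pixels each. The connection is the in-plane rotation that best matches two images, and the affinity is a Gaussian function of the distance left after this rotation. Both must be computed from very noisy images.

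\medskip
\noindent\textbf{Impact of noise on CGL methods} Let $L(W,G)$ be the $nk\times nk$ matrix whose $(i,j)$ block is
\[
\frac{w_{i,j}}{\sum_{l\neq i}w_{i,l}}\,G_{i,j}\;,
\]
and let $L_0(W,G)$ be the same matrix with its diagonal blocks set to $0$. The CGL is $\id_{nk}-L(W,G)$. Write $(W,G)$ for the quantities computed from clean images and $(\tW,\tG)$ for those computed from noisy ones. The main result of El Karoui and Wu \cite[Subsection 2.3.2]{EKW} is that
\begin{equation}\label{eq:goal}
\opnorm{L_0(\tW,\tG)-L(W,G)}=o_P(1)\;,
\end{equation}
under assumptions that allow the norm of the noise to be much larger than that of the signal. They first show that, with high probability, all $n(n-1)$ noisy distances are accurate up to a common shift. They then pass to the matrices through three perturbation lemmas.

\medskip
\noindent\textbf{Idea of the proof} Simultaneous control of all pairs is natural because each entry of $L_0(\tW,\tG)$ has a random denominator that involves a whole row. Our point is that it can be avoided. The scalar coefficients in a row form a probability vector, and noise acts on this vector by an exponential tilt. Jensen's inequality moves the normalizing constant of the tilt to the numerator. The squared Frobenius error is then bounded by a \emph{linear} combination, with deterministic coefficients, of terms that each involve two images. It remains to take the expectation of one such term.

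Section 2 carries out this plan. Theorem \ref{thm:main} proves \eqref{eq:goal} under weaker assumptions than those of \cite{EKW}, with an explicit mean-square bound. The Gaussian integral is computed in the Appendix. No result of \cite{EKW} and no concentration theorem is used.

\medskip
\noindent\textbf{Notation:} $\norm{\cdot}$, $\opnorm{\cdot}$ and $\norm{\cdot}_F$ are the Euclidean, operator and Frobenius norms. $|\cT|$ is the cardinality of a set $\cT$. We assume $n\geq 2$ throughout.

\section{Theory}
Subsection \ref{sec:det} contains the deterministic inequality that reduces the problem to a single pair of images. Subsection \ref{sec:pair} studies that pair, and Subsection \ref{sec:main} combines the two.

\subsection{A general approximation result}\label{sec:det}

\begin{lemma}\label{lem:det}
Suppose that, for $i\neq j$, the matrices $G_{i,j}$ and $\tG_{i,j}$ belong to $O(k)$, that $0<w_{i,j}\leq 1$, and that
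\[
\tilde w_{i,j}=f_i\,w_{i,j}\,e^{x_{i,j}}\;,\qquad f_i>0\;,\quad x_{i,j}\in\RR\;.
\]
Suppose also that $\sum_{j\neq i}w_{i,j}\geq n\gamma>0$ for all $i$, and call $\pi_{i,j}=w_{i,j}/\sum_{l\neq i}w_{i,l}$. Then
\begin{equation}\label{eq:det}
\norm{L_0(\tW,\tG)-L_0(W,G)}_F^2\leq\frac{2}{n\gamma}\sum_{i=1}^n\sum_{j\neq i}\pi_{i,j}
\Big[k\sinh^2(2x_{i,j})+\norm{\tG_{i,j}-G_{i,j}}_F^2\Big]\;.
\end{equation}
\end{lemma}

The lemma does not ask any of the errors $x_{i,j}$ to be small. We can therefore integrate it directly, without restricting to an event of high probability.

\begin{proof}
Fix $i$, drop it from the notation, and write $\av{h}=\sum_{j\neq i}\pi_jh_j$. The normalized weights of row $i$ of $\tW$ are $\tilde\pi_j=\pi_je^{x_j}/\av{e^x}$. Both $\pi$ and $\tilde\pi$ sum to $1$, so
\[
1+\sum_{j\neq i}\frac{(\tilde\pi_j-\pi_j)^2}{\pi_j}
=\frac{\av{e^{2x}}}{\av{e^x}^2}
\leq\av{e^{2x}}\av{e^{-2x}}
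\leq\av{\cosh 2x}^2
\leq 1+\av{\sinh^2 2x}\;.
\]
The three inequalities are Jensen's for $z\mapsto z^{-2}$, the arithmetic-geometric mean inequality, and Jensen's for $z\mapsto z^2$. Next, $\tilde\pi_j\tG_j-\pi_jG_j=(\tilde\pi_j-\pi_j)\tG_j+\pi_j(\tG_j-G_j)$ and $\pi_j\leq 1/(n\gamma)$, so
\[
\norm{\tilde\pi_j\tG_j-\pi_jG_j}_F^2\leq\frac{2}{n\gamma}
\left[k\,\frac{(\tilde\pi_j-\pi_j)^2}{\pi_j}+\pi_j\norm{\tG_j-G_j}_F^2\right]\;.
\]
Summing over $j\neq i$ and then over $i$ gives \eqref{eq:det}.
\end{proof}

\subsection{Impact of noise on one pair of images}\label{sec:pair}
We use the model of \cite{EKW}. The clean images $S_1,\ldots,S_n\in\RR^p$ are deterministic, and we observe
\[
I_i=S_i+N_i\;,\qquad N_i\sim\mathcal N(0,\Sigma_i)\text{ independent}\;,\qquad \trace(\Sigma_i)=\tau\text{ for all }i\;.
\]
The common trace $\tau$ may tend to infinity. Images are aligned by a finite set $\Tk\subset SO(k)$ of exact rotations, that is, rotations mapping the sampling grid onto itself. Each $R\in\Tk$ permutes the pixels, and hence acts on $\RR^p$ by an orthogonal matrix $\mathsf O_R$. We call $\cT$ the set of these matrices. For $i\neq j$, let
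\[
\dc(R)=\norm{S_i-\mathsf O_RS_j}^2\;,\qquad \dn(R)=\norm{I_i-\mathsf O_RI_j}^2\;.
\]
We write $\dc$ and $\dn$ for the minima of these functions over $\Tk$, and $G_{i,j}$ and $\tG_{i,j}$ for the minimizers, with ties broken by any fixed rule. The affinities are
\[
w_{i,j}=\exp(-\dc/\eps)\;,\qquad \tilde w_{i,j}=\exp(-\dn/\eps)\;,
\]
and $w_{i,i}=1$, $G_{i,i}=\id_k$. The dimension $k$ and the bandwidth $\eps>0$ stay fixed as $n,p\to\infty$.

\paragraph{Assumption G:} There are $\sigma_p,s_p>0$ and a constant $K$ such that, for all $i$,
\[
\opnorm{\Sigma_i}\leq\sigma_p^2\;,\qquad \norm{\Sigma_i}_F\leq\sqrt p\,s_p^2\;,\qquad \norm{S_i}\leq K\;.
\]
Moreover, with $\ell=1+\log|\cT|$, we have $\sqrt\ell\,\max(\sqrt p\,s_p^2,\sigma_p)\to0$. Consequently,
\[
u:=8\left[\sqrt\ell\,\big(\sqrt p\,s_p^2+K\sigma_p\big)+\ell\sigma_p^2\right]\to0\;.
\]

\paragraph{Assumption A:} There are $\delta>0$ and a function $g$ with $g(y)\to0$ as $y\downarrow0$, both independent of $n$ and $p$, such that for all $i\neq j$, $0<y<\delta$ and $R\in\Tk$,
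\[
\dc(R)\leq\dc+y\quad\Longrightarrow\quad\norm{R-G_{i,j}}_F\leq g(y)\;.
\]

\paragraph{Relation to the original assumptions} Since the elements of $\cT$ are orthogonal, Assumption G1 of \cite{EKW} is Assumption G with $\log(n^2|\cT|)$ in place of $\ell$. As $\log n^2>1$, G1 implies G. Assumption A is the combination of A0 and A1 of \cite{EKW}. These are stated for the canonical metric on the orthogonal group, which dominates the Frobenius distance up to a constant that we absorb in $g$.

\medskip
A single random variable controls both the affinity and the connection of a pair:
\[
\Delta_{i,j}=\max_{R\in\Tk}\big|\dn(R)-\dc(R)-2\tau\big|\;.
\]
Indeed, because $G_{i,j}$ and $\tG_{i,j}$ are minimizers,
\[
\dc\leq\dc(\tG_{i,j})\leq\dn-2\tau+\Delta_{i,j}\leq\dn(G_{i,j})-2\tau+\Delta_{i,j}\leq\dc+2\Delta_{i,j}\;,
\]
and therefore
\begin{equation}\label{eq:min}
\big|\dn-\dc-2\tau\big|\leq\Delta_{i,j}\;,\qquad \dc(\tG_{i,j})\leq\dc+2\Delta_{i,j}\;.
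\end{equation}

\begin{lemma}\label{lem:pair}
Under Assumption G, $\EE\,e^{\Delta_{i,j}/u}\leq e^2$ for all $i\neq j$.
\end{lemma}

\begin{proof}
For $\mathsf O\in\cT$, the vector $Y=I_i-\mathsf OI_j$ is Gaussian with mean $a=S_i-\mathsf OS_j$ and covariance $\Gamma=\Sigma_i+\mathsf O\Sigma_j\mathsf O^\top$. Thus $\EE\norm Y^2=\norm a^2+2\tau$, and $\Delta_{i,j}$ is the largest of the $2|\cT|$ variables $\pm(\norm Y^2-\EE\norm Y^2)$. We have $\norm a\leq2K$, $\opnorm\Gamma\leq2\sigma_p^2$ and $\norm\Gamma_F\leq2\sqrt p\,s_p^2$. For $t=\ell/u$, the definition of $u$ gives $t\opnorm\Gamma\leq1/4$ and
\[
t^2\big(2\norm\Gamma_F^2+4a^\top\Gamma a\big)\leq\frac{\ell^2\,(8ps_p^4+32K^2\sigma_p^2)}{u^2}\leq\ell\;.
\]
Bounding the largest exponential by the sum of all of them, and applying Lemma \ref{lem:gauss} with $\pm t$, we get
$\EE\,e^{\ell\Delta_{i,j}/u}\leq2|\cT|e^{\ell}\leq e^{2\ell}$. Since $\ell\geq1$, Jensen's inequality for $z\mapsto z^{1/\ell}$ concludes the proof.
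\end{proof}

\subsection{Consequences for the modified CGL algorithm}\label{sec:main}

\begin{theorem}\label{thm:main}
In the model of Subsection \ref{sec:pair}, suppose that Assumptions G and A hold and that $\inf_i\sum_{j\neq i}w_{i,j}/n\geq\gamma$, where $\gamma>0$ does not depend on $n$ and $p$. Then, whenever $4u\leq\eps$ and $0<y<\delta$,
\begin{equation}\label{eq:main}
\EE\norm{L_0(\tW,\tG)-L_0(W,G)}_F^2\leq\frac2\gamma\left[g(y)^2+30k\left(\frac{u^2}{\eps^2}+e^{-y/(2u)}\right)\right]\;.
\end{equation}
Furthermore, as $n,p\to\infty$,
\[
\EE\opnorm{L_0(\tW,\tG)-L(W,G)}^2\to0\;.
\]
In particular, \eqref{eq:goal} holds under Assumptions G1, A0 and A1 of \cite{EKW}.
\end{theorem}

\begin{proof}
By \eqref{eq:min}, Lemma \ref{lem:det} applies with $f_i=e^{-2\tau/\eps}$ and $|x_{i,j}|\leq\Delta_{i,j}/\eps$. We bound the two terms in the bracket of \eqref{eq:det}.

By convexity, $\sinh(\theta z)\leq\theta\sinh z\leq\theta e^z/2$ for $0\leq\theta\leq1$ and $z\geq0$. With $\theta=4u/\eps$ and $z=\Delta_{i,j}/(2u)$, this gives
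\[
\sinh^2(2x_{i,j})\leq\frac{4u^2}{\eps^2}\,e^{\Delta_{i,j}/u}\;.
\]
If $2\Delta_{i,j}\leq y$, then $\norm{\tG_{i,j}-G_{i,j}}_F\leq g(y)$ by \eqref{eq:min} and Assumption A. In all cases this norm is at most $2\sqrt k$. Hence
\[
\norm{\tG_{i,j}-G_{i,j}}_F^2\leq g(y)^2+4k\,e^{-y/(2u)}\,e^{\Delta_{i,j}/u}\;.
\]
Now take expectations in \eqref{eq:det}. The $\pi_{i,j}$ are deterministic and sum to $n$, so Lemma \ref{lem:pair} and $4e^2<30$ give \eqref{eq:main}.

With $y=\sqrt u$, the right-hand side of \eqref{eq:main} tends to $0$. The operator norm is at most the Frobenius norm. Finally, $L(W,G)-L_0(W,G)$ is diagonal with entries in $[0,1/(n\gamma)]$, so its operator norm tends to $0$ as well.
\end{proof}

This completes the proof of \eqref{eq:goal}. The remaining paragraphs are comments.

\paragraph{On the number of images} The bound \eqref{eq:main} does not involve $n$, and so the theorem covers cases where a uniform estimate of the distances is false. Take $\cT=\{\id_p\}$, $S_i=0$ and $\Sigma_i=\id_p/p$. Our assumptions hold however fast $n$ grows. But $\Delta_{1,2},\Delta_{3,4},\ldots$ are i.i.d.\ and unbounded, so $\max_{i\neq j}\Delta_{i,j}\to\infty$ in probability if $n$ grows fast enough with $p$.

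\paragraph{On ambiguous alignments} Assumption A fails as soon as one pair of clean images has two optimal alignments. Suppose it holds only outside a deterministic set $B$ of ordered pairs. On $B$, use $\norm{\tG_{i,j}-G_{i,j}}_F^2\leq4k$ and $\pi_{i,j}\leq1/(n\gamma)$ in \eqref{eq:det}. This adds at most $8k|B|/(n\gamma)^2$ to \eqref{eq:main}, so the convergence persists when $|B|=o(n^2)$.

\paragraph{Are the uniform estimates lost?} They are not needed above, but they can be recovered under G1. Replace $2\tau$ by $\trace(\Sigma_i+\Sigma_j)$ in the definition of $\Delta_{i,j}$, so that the traces may differ. Run the proof of Lemma \ref{lem:pair} with the maximum taken over pairs as well as rotations, and with $n^2|\cT|$ in place of $|\cT|$. This gives $\max_{i\neq j}\Delta_{i,j}=O_P(u_{n,p})$, where
\[
u_{n,p}=\sqrt{\log(n^2|\cT|)}\,\big(\sqrt p\,s_p^2+K\sigma_p\big)+\log(n^2|\cT|)\,\sigma_p^2
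\]
is the rate of \cite{EKW}. The first inequality in \eqref{eq:min} then gives their uniform approximation of the distances. The second, with A0 and A1, shows that for fixed $0<\eta<1$ all the noisy rotations are within $g(u_{n,p}^{1-\eta})$ of the clean ones, with probability tending to $1$.

\paragraph{Comparison with previous results in the literature} The model and the statement \eqref{eq:goal} are due to El Karoui and Wu \cite{EKW}. We also keep three elementary observations of theirs: the factors $f_i$ cancel, the noisy minimizer nearly minimizes the clean distance, and the clean diagonal is negligible. What changes is the way from pairs to matrices. Lemma \ref{lem:det} takes the place of their three perturbation lemmas, which compare the inverses of the degree matrices and require every entrywise error to be smaller than $\gamma$. Without that requirement, no union bound over pairs is needed. In addition, one Laplace transform takes the place of their separate deviation bounds for the linear and quadratic parts of the noise.

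Averaging entrywise errors in Frobenius norm goes back, in this subject, to El Karoui \cite[Theorem 2.1]{EK}, who treats Lipschitz kernels with no degree normalization and no connection. Lemma \ref{lem:det} is in the spirit of stability bounds for posterior measures under random perturbations of the log-likelihood; see Lie, Sullivan and Teckentrup \cite{LST} for the Hellinger distance. The treatment of the maximum in Lemma \ref{lem:pair} is the classical one \cite[Section 2.5]{BLM}. Lemma \ref{lem:gauss} is also classical. It is the kind of computation that underlies the inequality of Laurent and Massart \cite{LM} used in \cite{EKW}, and its non-central version \cite{Bechar}.

Later work has studied doubly stochastic normalization under heteroskedastic noise \cite{LCK}, the roles of bandwidth and signal strength when $n$ is proportional to $p$ \cite{DW}, and unnormalized Laplacians under bounded noise \cite{AA}. These papers concern scalar Laplacians, with no alignment step. We are not aware of another proof of \eqref{eq:goal} for the CGL.

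\appendix
\renewcommand{\thelemma}{\Alph{section}-\arabic{lemma}}
\begin{center}
\textbf{\textsc{APPENDIX}}
\end{center}

\section{A technical result on quadratic forms}

\begin{lemma}\label{lem:gauss}
If $Y\sim\mathcal N(a,\Gamma)$ and $|t|\,\opnorm\Gamma\leq1/4$, then
\[
\log\EE\,e^{t(\norm Y^2-\EE\norm Y^2)}\leq t^2\big(2\norm\Gamma_F^2+4a^\top\Gamma a\big)\;.
\]
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis of $\Gamma$, the coordinates of $Y$ are independent and both sides are sums over coordinates. It is therefore enough to treat a scalar $Y\sim\mathcal N(a,\lambda)$. Call $z=2t\lambda$, so that $|z|\leq1/2$. Completing the square gives $\EE\,e^{tY^2}=(1-z)^{-1/2}e^{ta^2/(1-z)}$. Since $-\log(1-z)-z\leq z^2$ for $|z|\leq1/2$,
\[
\log\EE\,e^{t(Y^2-a^2-\lambda)}=\frac{-\log(1-z)-z}{2}+\frac{2t^2\lambda a^2}{1-z}\leq2t^2\lambda^2+4t^2\lambda a^2\;.\qedhere
\]
\end{proof}

\end{document}
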